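\documentclass{amsart}
\usepackage{fullpage,amssymb,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\s}{\mathbf S}
\newcommand{\st}[1]{\mathscr{#1}}
\newcommand{\orb}[1]{\mathcal{#1}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{Spec}
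\DeclareMathOperator{\Kos}{Kos}

\title{Hurwitz stacks over the integers and over arbitrary reduced varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deopurkar proved that, in characteristic zero, the stack of degree $d$ covers of nodal curves branched in the smooth locus is proper over the stack of branch data. We extend this theorem to covers of reduced projective varieties of any pure dimension, with the branch divisor in any position, over $\spec\Z$. The branch morphism is proper, projective on coarse spaces, and of Deligne--Mumford type over $\Z[1/d!]$. No proper extension is of Deligne--Mumford type at a prime $p\le d$. As an application, we compactify the space of simply branched covers over $\Z[1/2]$, in every degree, using only separable covers.
\end{abstract}
\maketitle

\section{Introduction}

The usual way to compactify a space of branched covers is to compactify the space of branch data and let the covers follow. Harris and Mumford \cite{HM} did this over stable pointed curves, and Abramovich, Corti and Vistoli \cite{ACV} refined their construction using orbifold curves. Deopurkar \cite{D1} turned the method into a theorem. Let $\st M$ be the stack of pairs $(P,\Sigma)$, with $P$ a connected nodal curve and $\Sigma$ a divisor in its smooth locus. Let $\st H^d$ be his stack of degree $d$ covers of orbinodal curves. His main result \cite[Theorem~A]{D1} says that, in characteristic zero, the branch morphism $\st H^d\to\st M$ is proper and of Deligne--Mumford type.

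This statement has four hypotheses: the characteristic is zero, $P$ is a curve, its singularities are nodes, and $\Sigma$ avoids them. Later work allows a stacky base curve \cite{D2}, or replaces the classifying stack of finite schemes by other quotient stacks \cite{CCK,DI}, but stays with nodal curves in characteristic zero. At primes $p\le d$, Abramovich and Oort \cite{AO} take the closure of the Hurwitz space in a space of stable maps, and Hippold \cite{Hip} constructs logarithmic Hurwitz spaces for $d=p$. In this paper we remove all four hypotheses, for every $d$.

Let $\st V_n$ be the stack over $\Z$ of pairs $(P,\Sigma)$, where $P$ is reduced and projective of pure dimension $n$ and $\Sigma\subset P$ is any closed subscheme of smaller dimension. For $n\geq2$ we include a polarization. A limit of flat covers of such varieties need not be flat, and its discriminant may vanish identically. We therefore consider finite maps $C\to P$ of degree $d$ from reduced schemes, for which the norm of every regular function is regular. We equip them with a \emph{divided discriminant}, which is no additional data if the cover is separable. We impose the branch divisor through the classical formula
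\[ \operatorname{div}\det(\tr(a_ia_j))=2\cdot(\text{index of }\langle a_1,\dots,a_d\rangle\text{ in }O_C)+\Sigma,\]
read as an equality of families of cycles. This gives a stack $\st B^d_n$ with a morphism $\br\colon\st B^d_n\to\st V_n$.

\begin{thmintro}[Theorems~\ref{thm:main} and~\ref{thm:projective}]\label{thm:A}
The stack $\st B^d_n$ is algebraic and locally of finite type over $\Z$. For $n=1$, the morphism $\br$ is proper with finite diagonal. For $n\ge2$, the same holds once the Hilbert polynomial of $C$ is fixed. It is of Deligne--Mumford type on the locus of separable covers, and so everywhere over $\Z[1/d!]$. Over a polarized family, it is projective on coarse spaces.
\end{thmintro}

The next result compares $\st B^d_1$ with $\st H^d$, and shows that the qualifications in Theorem~\ref{thm:A} are needed.

\begin{thmintro}[Section~\ref{sec:local}, Examples~\ref{ex:dm} and~\ref{ex:surface}]\label{thm:B}\leavevmode
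\begin{enumerate}
\item Over $\st M_\Q$, the objects of $\st B^d_1$ are exactly the covers with branch divisor $\Sigma$ that are admissible at the nodes in the sense of Harris and Mumford. Forgetting the orbifold structure maps $\st H^d$ finitely onto this stack, and isomorphically over smooth curves.
\item If $p\le d$, then $\st H^d\to\st M_\Q$ has no extension over $\st M_{\Z_{(p)}}$ that is both proper and of Deligne--Mumford type.
\item For $n\ge 2$, properness fails in general if the Hilbert polynomial is not fixed, or if the covers are required to be flat.
\end{enumerate}
\end{thmintro}

Thus every proper moduli stack of pairs, over any base ring, yields a proper moduli stack of covers. At primes $p\le d$ it may contain inseparable covers. Having singular curves $P$ at our disposal lets us avoid these altogether.

\begin{thmintro}[Theorem~\ref{thm:separable}]\label{thm:C}
Let $r,b\geq1$ and $h\ge0$, with $b>2r$ if $h=0$. For every $d$, there is an open substack of $\st B_1^d$, proper over $\Z[1/(r+1)!]$, that contains all separable degree $d$ covers of smooth genus $h$ curves with $b$ branch points of which at most $r$ coincide. Every cover in it is separable, with branch divisor in the smooth locus and of multiplicity at most $r$.
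\end{thmintro}

The excluded primes do not depend on $d$. For $r=1$ only the prime $2$ is excluded, and there simple branching does not exist.

These are theorems about properness. Like $\st H^d$, our stacks can have components that contain no smooth cover. We do not claim flatness over $\Z$, and we do not determine which inseparable covers lift to characteristic zero.

The proof of Theorem~\ref{thm:A} rests on the branchvarieties of Alexeev and Knutson \cite{AK} and the quotient husks of Koll\'ar \cite{K1}. Comparing families of cycles through all finite projections is an idea from Koll\'ar's theory of K-flatness \cite[Chapter~7]{K2}. The divided discriminant is a coarse analogue of the differential forms attached to inseparable reductions, as in \cite{Hip}. Our ample line bundles generalize the inverse Hodge bundle used in \cite{D1}. Contracting the unmarked components of a curve, as we do for Theorem~\ref{thm:C}, follows Smyth \cite{Sm}.

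Section~\ref{sec:prelim} develops the equality of cycles. Section~\ref{sec:main} defines $\st B^d_n$, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:local} contains the comparison with $\st H^d$. Section~\ref{sec:projective} treats projectivity and the examples, and Section~\ref{sec:separable} proves Theorem~\ref{thm:C}.

\subsection*{Conventions}
Schemes are locally Noetherian, and $k$ is an algebraically closed field. Fix $d,n\ge1$. A \emph{family of varieties} is a flat proper morphism of algebraic spaces $P\to S$, projective \'etale locally on $S$, whose geometric fibers are reduced of pure dimension $n$. ``Locally on $S$'' refers to the \'etale topology, $L$ denotes a relatively ample line bundle, and $P^\sm$ is the smooth locus of $P\to S$.

An open subset of $P$ is \emph{$S$-dense} if it is dense in each fiber. A coherent sheaf on $P$ is \emph{torsion-free} if it is $S$-flat with fibers pure of dimension $n$, and \emph{torsion} if it is $S$-flat with fibers of dimension less than $n$. Sections of a torsion-free sheaf are determined on any $S$-dense open set. A map of torsion-free sheaves that is an isomorphism on such a set is injective on fibers, so its cokernel is torsion.

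A condition is \emph{closed} if it holds over $T\to S$ exactly when $T$ factors through a certain closed subscheme of $S$. An \emph{Artin base} is the spectrum of an Artin local ring with algebraically closed residue field. Closed conditions, and equalities of relative divisors, may be tested over Artin bases.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P\to S$ is a family of varieties.

\subsection{Extending maps}

\begin{lemma}\label{lem:extend}
Let $F$ be coherent and $G$ torsion-free. Let $\alpha\colon F|_U\to G|_U$ be a map on an $S$-dense open set $U$. The condition that $\alpha$ extend to $P$ is closed.
\end{lemma}
\begin{proof}
Extensions are unique, so we may work locally on $S$. By prime avoidance there is a section $f$ of some $L^m$ whose nonvanishing locus is $S$-dense and lies in $U$. After replacing $f$ by a power, $f\alpha$ extends to $F\to G\otimes L^m$. The cokernel $G'$ of $f\colon G\to G\otimes L^m$ is $S$-flat, and $f$ stays injective after every base change. So $\alpha_T$ extends if and only if $F_T\to G'_T$ is zero. This is a closed condition, because homomorphisms to a flat sheaf are represented by an affine $S$-scheme (EGA~III, 7.7.8).
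\end{proof}

\subsection{Equality of cycles}
Let $Y\to T$ be smooth. To a perfect complex on $Y$ that is acyclic on a fiberwise dense open set, Knudsen and Mumford \cite{KnM} attach a Cartier divisor $\Div$. It is additive in exact sequences, and it commutes with pullbacks that preserve the acyclicity condition. For the cokernel of an injective square matrix, it is the divisor of the determinant. A $T$-flat coherent sheaf on $Y$ is perfect, so the following makes sense.

\begin{definition}
For torsion sheaves $Q$ and $Q'$ on $P$, write $Q\sim Q'$ if
\[\Div\pi_*Q_T=\Div\pi_*Q'_T\]
for every $T\to S$ and every finite $T$-morphism $\pi\colon P_T\to\P^n_T$.
\end{definition}

An extension of torsion sheaves is equivalent to their direct sum, and summands may be cancelled. Twisting by a line bundle does not change the class, since $\pi_*Q$ is locally unchanged.

\begin{lemma}\label{lem:cycles}\leavevmode
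\begin{enumerate}
\item Let $g$ be a fiberwise injective map of vector bundles of equal rank on an open subset of $P$, such that the support of $\cok g$ is closed in $P$. Then $\cok g\sim\cok(\det g)$.
\item If $Q\sim Q'$, then $\Div Q=\Div Q'$ on $P^\sm$. If moreover $n=1$, then $Q$ and $Q'$ have the same support.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over an Artin base, and compare divisors at points of codimension one. If $y\in\P^n$ is such a point and $\pi(x)=y$, then $\widehat O_{P,x}$ is finite and free over $\widehat O_{\P^n,y}$. By transitivity of determinants, both divisors in (1) have the local equation $\prod_x\Nm(\det g_x)$, the product being over the points of the support above $y$.

For (2), let $x\in P^\sm$ have codimension one. A general linear projection $\pi$ is \'etale at $x$, induces an isomorphism of residue fields there, and sends no other point of the two supports to $\pi(x)$. It therefore identifies the completed stalks of $Q$ and $Q'$ at $x$ with those of their direct images. For the last claim, use a projection that is injective on the union of the supports.
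\end{proof}

The next statement is not formal, because a projection of one fiber need not deform to nearby fibers.

\begin{proposition}\label{prop:closed}
For torsion sheaves $Q$ and $Q'$, the condition $Q\sim Q'$ is closed.
\end{proposition}
\begin{proof}
Assume $S$ affine. Choose $m_0$ so that $L^m$ is very ample, with no higher cohomology on the fibers, for all $m\geq m_0$. Let $\mathbf V_m\to S$ be the vector bundle of sections of $L^m$. Let $\Pi_m\subset\mathbf V_m^{n+1}$ be the open set of tuples with no common zero. It is dense in each fiber and carries a universal finite map $\pi$.

The equality $\Div\pi_*Q=\Div\pi_*Q'$ defines a closed subscheme of $\Pi_m$, as the Hilbert scheme is separated. Consider the ideal of its closure in $\mathbf V_m^{n+1}$. The equality holds on all of $(\Pi_m)_T$ if and only if the coefficients of the polynomials in this ideal vanish on $T$. This defines a closed subscheme $S_m\subset S$. It suffices to show that $Q\sim Q'$ over $\bigcap_{m\geq m_0}S_m$. We may therefore assume that $S$ is an Artin base with $S_m=S$ for all $m\ge m_0$.

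\smallskip\noindent\emph{Step 1: Resultants.}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be sections of a line bundle on $P_Y$, where $Y$ is smooth over $S$. Let $\Kos(\sigma)$ be their Koszul complex, and let $R_Q(\sigma)$ be the derived direct image of $Q_Y\otimes\Kos(\sigma)$ on $Y$. This complex is perfect and commutes with base change. If $\pi=(s_0:\dots:s_n)$ is finite, $Y=\A^n$ and $\ell_i=s_i-y_is_0$, then $\Kos(\ell)$ resolves the graph of $\pi$. Hence
\begin{equation}\label{eq:graph}R_Q(\ell)=\pi_*Q|_{\A^n}.\end{equation}
The map $\Pi_m\times\A^n\to\mathbf V_m^n$ given by $(s,y)\mapsto\ell$ is smooth. Its image consists of the tuples with finitely many common zeros. The complement of the image has codimension at least two, since it takes at least two conditions for a hyperplane to contain a given variety of positive dimension. Thus
\begin{equation}\label{eq:res}\Div R_Q(\sigma)=\Div R_{Q'}(\sigma)\quad\text{for the universal }\sigma\text{ on }\mathbf V_m^n.\end{equation}

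\smallskip\noindent\emph{Step 2: Arbitrary projections.}
Let $\pi=(s_0:\dots:s_n)$ be any finite map, and let $Z$ be the union of the two supports. Choose coordinates so that $\pi(Z)$ contains no coordinate point. Take $m\ge m_0$ so large that $L^m\otimes\pi^*O(-1)$ is very ample without higher cohomology, and let $\mathbf W$ be its space of sections. On $\A^n\times\mathbf W^n$, with points $(y,\tau)$, put $\sigma_i=\ell_i\tau_i$. These are sections of $L^m$.

Let $Y\subset \A^n\times\mathbf W^n$ be the open set where, for each nonempty $I\subset\{1,\dots,n\}$, the sections $\tau_i$ $(i\in I)$ and $\ell_i$ $(i\notin I)$ have no common zero on $Z$. For any $y$, the $\ell_i$ with $i\notin I$ define a linear space of dimension $|I|$ through a coordinate point. Its preimage in $Z$ has dimension less than $|I|$, so $(y,\tau)\in Y$ for general $\tau$. Hence $Y\to\A^n$ is smooth and surjective.

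Over $Y$, every $\tau_i$ is invertible at the common zeros of $\sigma$ on $Z$. So the natural map $R_Q(\sigma)\to R_Q(\ell)$ is a quasi-isomorphism, and likewise for $Q'$. By \eqref{eq:graph} and \eqref{eq:res}, the divisors $\Div\pi_*Q$ and $\Div\pi_*Q'$ agree on $Y$, and hence on $\A^n$. They agree on $\P^n$ because $\pi(Z)$ does not contain the hyperplane at infinity.
\end{proof}

\subsection{Branchvarieties and husks}
We use two existence theorems. In both, $S$ is Noetherian, $P\to S$ is projective, and $H$ is a polynomial.

\begin{theorem}[{\cite[Theorem~0.4 and \S2]{AK}}]\label{thm:AK}
The families of varieties $C\to T$ equipped with a finite map $C\to P_T$, of Hilbert polynomial $H$, form an algebraic stack that is proper over $S$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~10]{K1}, \cite[Chapter~9]{K2}}]\label{thm:husk}
Let $F$ be coherent on $P$, and let $\deg H=n$. Consider maps $F_T\to J$, where $J$ is torsion-free with Hilbert polynomial $H$, that are surjective at the generic points of the fibers. They are parametrized by an algebraic space that is proper over $S$.
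\end{theorem}

We recall how the limits in Theorem~\ref{thm:AK} arise in any characteristic. Let $R$ be a complete DVR with fraction field $K$, and write $C_K=\spec_{P_K} A_K$. By the reduced fiber theorem \cite[Tag~09IL]{St}, after a finite extension of $R$, the normalization $\spec_P\tw A$ of a finite model has geometrically reduced special fiber. Put $A=\tw A\cap A_K$. Then $\tw A/A$ is $R$-flat, so the special fiber of $A$ embeds in that of $\tw A$, and $\spec_P A$ is the limit.

\begin{lemma}\label{lem:hom}
A flat algebra $A$ over a DVR, with reduced special fiber, is integrally closed in $A_K$. If $C$ and $C'$ are families of varieties finite over $P$, then the scheme of $P$-morphisms $C\to C'$ is finite over $S$.
\end{lemma}
\begin{proof}
Let $t$ be a uniformizer. If $a\in A$ and $a/t$ is integral over $A$, then $a$ is nilpotent modulo $t$, so $a\in tA$. This proves the first claim. The scheme of morphisms is closed in the affine scheme of module homomorphisms, which is of finite type. It satisfies the valuative criterion of properness by the first claim.
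\end{proof}

\section{The Stack $\st B^d_n$ of Branched Covers}\label{sec:main}

\begin{definition}
An object of $\st V_n$ over $S$ is a family of varieties $P\to S$ with a closed subspace $\Sigma\subset P$ such that $O_\Sigma$ is torsion. If $n\geq2$, it also includes a relatively ample line bundle $L$.
\end{definition}

The stack $\st V_n$ is algebraic and locally of finite type over $\Z$. Indeed, it is open in a relative Hilbert space over the stack of all curves \cite[Appendix~B]{Sm}, or over the stack of polarized schemes. The stack $\st M$ is open in $\st V_1$.

Let $\phi\colon C\to P$ be a finite map of families of varieties, and put $A=\phi_*O_C$. By the fiberwise criterion for flatness, $A$ is locally free on an $S$-dense open set $U$.

\begin{definition}
We call $\phi$ a \emph{cover of degree $d$} if $A|_U$ has rank $d$. A cover is \emph{normed} if, after every base change, the characteristic polynomial of every local section of $A$, which is defined over $U$, has coefficients in $O_P$. It is \emph{separable} if it is \'etale over the generic points of all fibers.
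\end{definition}

A normed cover has a trace $A\to O_P$, and hence a discriminant
\[\Delta\colon(\Lambda^dA)^{\otimes2}\to O_P,\qquad (a_1\wedge\dots\wedge a_d)\otimes(a'_1\wedge\dots\wedge a'_d)\mapsto\det(\tr(a_ia_j')).\]

\begin{definition}
A \emph{divided discriminant} of a normed cover is a map $\Delta^\circ\colon(\Lambda^dA)^{\otimes2}\to J$ such that
\begin{enumerate}
\item $J$ is torsion-free, and $\Delta^\circ$ is an isomorphism on an $S$-dense open set;
\item $J$ has the same Hilbert polynomial as $O_P$ on each fiber;
\item $\Delta=c\circ\Delta^\circ$ for some $c\colon J\to O_P$, necessarily unique.
\end{enumerate}
For $n=1$, condition (2) just says $\chi(J)=\chi(O_P)$, so no polarization is involved.
\end{definition}

\begin{remark}\label{rem:separable}
If $\phi$ is separable, then $c$ is injective on fibers, and hence an isomorphism by (2). So a separable normed cover has exactly one divided discriminant, namely $\Delta$. When a family over a DVR becomes inseparable, one should think of $\Delta^\circ$ as $\Delta$ with its vertical zeros removed.
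\end{remark}

A \emph{frame} is a map $a\colon E\to A$ from a vector bundle of rank $d$ that is an isomorphism on an $S$-dense open set. Frames exist locally on $S$: take $d$ sections of $A\otimes L^m$ that form a basis at one point of each component of a given fiber. A frame induces a map $\Delta^\circ(a)\colon(\det E)^{\otimes2}\to J$. The \emph{branch condition} is
\begin{equation}\label{eq:branch}
\cok\Delta^\circ(a)\ \sim\ (\cok a)^{\oplus2}\oplus O_\Sigma.
\end{equation}

This does not depend on the frame. Indeed, if we replace $a$ by a frame $a\circ g$, then the left side gains $\cok((\det g)^2)$ and the right side gains $(\cok g)^{\oplus2}$. These are equivalent by Lemma~\ref{lem:cycles}. Any two frames satisfy $a\circ g=a'\circ g'$ for suitable $g$ and $g'$, locally on $S$, as we see by clearing the denominator of $a^{-1}a'$ as in Lemma~\ref{lem:extend}.

\begin{definition}
An object of $\st B^d_n$ over $S$ consists of an object $(P,\Sigma)$ of $\st V_n$, a normed cover $\phi\colon C\to P$ of degree $d$, and a divided discriminant that satisfies \eqref{eq:branch} locally on $S$. The \emph{branch morphism} $\br\colon\st B^d_n\to\st V_n$ sends this object to $(P,\Sigma)$.
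\end{definition}

For $n=1$, taking lengths in \eqref{eq:branch} gives the Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
\deg\Sigma=2d\,\chi(O_P)-2\chi(O_C).
\end{equation}
To treat all dimensions together, put $\st B=\st B^d_1$ if $n=1$. If $n\geq2$, let $\st B\subset\st B^d_n$ be the open and closed substack where $C$ has a given Hilbert polynomial.

\begin{theorem}[Main]\label{thm:main}
The stack $\st B$ is algebraic and locally of finite type over $\Z$. The morphism $\br\colon\st B\to\st V_n$ is proper and has finite diagonal. It is of Deligne--Mumford type on the open substack of separable covers, which contains $\st B\otimes\Z[1/d!]$.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

All the data satisfy descent, so we may work locally on $\st V_n$. Fix $(P,\Sigma)$, projective over a Noetherian affine scheme $S$. We may assume that the Hilbert polynomial $H$ of $C$ is fixed; for $n=1$ this follows from \eqref{eq:RH}. Let $\st N$ be the stack over $S$ of normed covers of degree $d$ with Hilbert polynomial $H$. We study the two morphisms
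\[\st B_S\to\st N\to S.\]

\subsection{That $\st N\to S$ is proper with finite diagonal}\label{sec:N}
We show that $\st N$ is closed in the stack of Theorem~\ref{thm:AK}. Let $C\to P_T$ be an object of that stack. For each $e\geq0$, the open set where $A$ is locally free of rank $e$ has open image in $T$. So the locus in $T$ where only $e=d$ occurs is closed. It is also stable under generization, since the closure of a component of a fiber contains a component of each specialization of that fiber. Hence this locus is open and closed, and we restrict to it.

Locally on $T$, choose sections $a_1,\dots,a_N$ that generate $A\otimes L^m$. The coefficients of the form $\Nm(\sum t_ia_i)$ are finitely many sections of $L^{dm}$ over $U$. The cover is normed if and only if they extend to $P_T$. Necessity follows by base change to $T[t_1,\dots,t_N]$. Sufficiency follows because, for a local section $a$ and a variable $z$, the element $z-a$ is a combination of the $a_i$ with coefficients in $O_P[z]$. By Lemma~\ref{lem:extend}, being normed is a closed condition.

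Thus $\st N$ is proper over $S$. Its diagonal is finite by Lemma~\ref{lem:hom}.

\subsection{That $\st B_S\to\st N$ is representable and proper}
Fix a normed cover over $T$. Apply Theorem~\ref{thm:husk} to $F=(\Lambda^dA)^{\otimes2}$ and the Hilbert polynomial of $O_P$. We obtain a proper algebraic space over $T$ with a universal map $\Delta^\circ\colon F\to J$. The sheaf $F$ is invertible on $U$, so $J$ has rank at most one on each component of each fiber. The leading coefficient of its Hilbert polynomial forces all these ranks to be one. Since $J$ is flat, $\Delta^\circ$ is an isomorphism on a fiberwise dense open set.

The condition that $\Delta\circ(\Delta^\circ)^{-1}$ extend to $J\to O_P$ is closed by Lemma~\ref{lem:extend}. The branch condition is closed by Proposition~\ref{prop:closed}. So $\st B_S\times_{\st N}T$ is a closed subspace of a proper algebraic space over $T$.

It follows that $\st B$ is algebraic, and that $\br$ is proper with finite diagonal.

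\subsection{That $\br$ is Deligne--Mumford on separable covers}
Separability is an open condition, since it says that $c$ is an isomorphism. An infinitesimal automorphism of a separable cover over $k$ is an $O_P$-derivation of $A$. It vanishes where $\phi$ is \'etale, and hence everywhere, as $C$ is reduced. Finally, the generic fibers of any cover over $k$ are products of field extensions of degree at most $d$. These are separable if $d!$ is invertible. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Local Structure of Branched Covers}\label{sec:local}

We now check that the branch condition has its expected meaning. For a finite flat map, let $\br\phi$ denote the usual discriminant divisor. By Remark~\ref{rem:separable}, we may omit $\Delta^\circ$ for separable covers.

\begin{proposition}\label{prop:flat}
A flat separable cover with $\br\phi=\Sigma$ is an object of $\st B^d_n$. Conversely, a separable object of $\st B^d_n$ satisfies $\br\phi=\Div O_\Sigma$ on the open subset of $P^\sm$ over which it is flat. For $n=1$, this subset is all of $P^\sm$, and $\Div O_\Sigma=\Sigma$ there.
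\end{proposition}
\begin{proof}
For the first claim, use the frame $E=A$. For the second, note that $\Delta(a)=(\det a)^2\Delta$ where $\phi$ is flat, and apply Lemma~\ref{lem:cycles}(2). On a smooth relative curve, torsion-free sheaves are locally free and finite flat subschemes are Cartier divisors.
\end{proof}

\begin{proposition}\label{prop:gorenstein}
Let $P\to S$ be a family of Gorenstein curves and $\phi$ a separable normed cover. Let $\theta\colon A\to A^\vee$ be the trace pairing. The branch condition is equivalent to $\cok\theta\sim O_\Sigma$. If $\Sigma\subset P^\sm$, it holds if and only if $\br\phi=\Sigma$ on $P^\sm$ and $\theta$ is an isomorphism at the singular points.
\end{proposition}
\begin{proof}
We have $\mathscr Ext^1(A_s,O_{P_s})=0$ on each fiber, so $A^\vee$ is torsion-free and commutes with base change. For a frame $a$, the composite $E\to A\to A^\vee\to E^\vee$ has determinant $\Delta(a)$. By Lemma~\ref{lem:cycles}(1),
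\[\cok\Delta(a)\sim\cok a\oplus\cok\theta\oplus\mathscr Ext^1(\cok a,O_P).\]
By duality, the last summand is the $O_S$-dual of $\cok a$, up to a line bundle. For a finite flat sheaf on $\A^1_T$, the divisor $\Div$ is defined by the characteristic polynomial of the coordinate, which is unchanged by transposition. So the last summand is equivalent to $\cok a$, and the first claim follows. The second follows from the two parts of Lemma~\ref{lem:cycles}.
\end{proof}

Following \cite{HM}, call a cover of a nodal curve \emph{admissible at the nodes} if, over each Artin base $\spec R$, it is given at each point above a node by
\begin{equation}\label{eq:HM}
R[[x,y]]/(xy-t^e)\to R[[u,v]]/(uv-t),\qquad x\mapsto u^e,\quad y\mapsto v^e.
\end{equation}

\begin{theorem}\label{thm:admissible}
Let $(P,\Sigma)$ be an object of $\st M$ over a $\Q$-scheme. A cover of degree $d$ defines an object of $\st B^d_1$ if and only if it is admissible at the nodes and $\br\phi=\Sigma$ on $P^\sm$.
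\end{theorem}
\begin{proof}
By Proposition~\ref{prop:gorenstein}, we must show that $\phi$ is admissible at the nodes if and only if it is normed and $\theta$ is an isomorphism there. Work over an Artin base, at a node $xy=s$. The sheaf $\omega_P$ is generated by $\eta=(dx/x,-dy/y)$. Under $\omega_C=A^\vee\otimes\omega_P$, the element $\theta(1)\otimes\eta$ is $\phi^*\eta$. So $\theta$ is an isomorphism exactly when $\phi^*\eta$ generates $\omega_C$.

The map \eqref{eq:HM} comes by base change and completion from a finite cover of the normal ring $\Q[t,x,y]/(xy-t^e)$, so it is normed. It pulls $\eta$ back to $e$ times a generator of $\omega_C$. This proves one direction.

For the converse, first consider a point of the closed fiber of $C$ above the node, with $j$ branches and delta invariant $\delta$. The generator $\phi^*\eta$ has a simple pole on each branch. So the point is Gorenstein and $2\delta=j$. Since $\delta\geq j-1$, we get $j=2$ and $\delta=1$, which means a node. The residues of $\phi^*\eta$ are the ramification indices, taken with opposite signs over the two branches of $P$, and they sum to zero. Hence one branch of $C$ lies over each branch of $P$, with the same index $e$.

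Now write $\widehat O_C=R[[u,v]]/(uv-t)\subset R((u))\times R((v))$, with the $u$-branch over the $x$-branch. Put $D=u\partial_u-v\partial_v$. Since $\phi^*\eta\in\omega_C$, there is $g\in\widehat O_C$ with $Dx=gx$ in $R((u))$ and $Dy=-gy$ in $R((v))$. In characteristic zero we can write $g=\gamma+Dw$ with $\gamma\in R$ and $w\in(u,v)$. Put $x'=x\exp(-w)$ and $y'=y\exp(w)$.

Then $Dx'=\gamma x'$ in $R((u))$, and the coefficient $\alpha$ of $u^e$ in $x'$ is a unit. So $\gamma=e$ and $x'=\alpha u^e$ in $R((u))$. Likewise $y'=\beta v^e$ in $R((v))$. Because $x'y'=s$, the expansion of $x'$ in $R((v))$ has no positive powers of $v$. Hence $x'=\alpha u^e$ in $\widehat O_C$, and similarly $y'=\beta v^e$. The coordinates $\alpha^{1/e}\exp(w/e)u$ and $\beta^{1/e}\exp(-w/e)v$ bring $\phi$ into the form \eqref{eq:HM}.
\end{proof}

Recall from \cite{D1} that an object of $\st H^d$ is a finite flat cover $\orb C\to\orb P$ of degree $d$ of an orbinodal curve. It is \'etale over the nodes and the generic points, and its classifying map is representable. As in \cite[Theorem~A]{D1}, we use no auxiliary marked points. The coarse cover $C\to P$ is admissible at the nodes, so we get a morphism $\st H^d\to\st B^d_1$.

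The orbifold structure can also be retained. Let $\st B^{d,+}_1$ classify an object of $\st B^d_1$ together with
\begin{enumerate}
\item a normed cover $C'\to P$ of degree $d^d$ with $\chi(O_{C'})=d^d(\chi(O_P)-\frac12\deg\Sigma)$;
\item an action of $\s_d$ on $C'$ over $P$, and an equivariant $P$-morphism from $C'$ to the $d$-fold fiber power of $C$ over $P$.
\end{enumerate}
By Section~\ref{sec:N} and Lemma~\ref{lem:hom}, this stack is proper over $\st V_1$.

\begin{proposition}\label{prop:compare}
Over $\st M_\Q$, the morphism $\st H^d\to\st B^d_1$ is finite and surjective, and it lifts to a closed immersion into $\st B^{d,+}_1$. It is an isomorphism over smooth curves.
\end{proposition}
\begin{proof}
The last claim is Proposition~\ref{prop:flat}. For the lift, take $C'$ to be the coarse space of the $d$-fold fiber power of $\orb C$ over $\orb P$. It is admissible at the nodes with branch divisor $d^d\Sigma$, so it satisfies (1) by \eqref{eq:RH}.

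Over $P\setminus\Sigma$, the tuples of distinct points form an $\s_d$-torsor $F\to\orb P$. By representability $F$ is an algebraic space, so it is open and closed in $C'|_{P\setminus\Sigma}$. As such it is determined by its restriction to $P^\sm$, and hence by the data (1) and (2). Since $\orb P=[F/\s_d]$ and $\orb C=[F/\s_{d-1}]$ over $P\setminus\Sigma$, the lift is fully faithful. It is proper by \cite[Theorem~A]{D1}, so it is a closed immersion.

An automorphism that is trivial on $C\to P$ is trivial on a dense open subset of $F$, and hence on $F$. So $\st H^d\to\st B^d_1$ is representable, and it is proper over $\st M_\Q$. To lift an admissible cover over $k$, one must give each node a stabilizer whose order is the least common multiple of the indices $e$ above it. One must then choose an equivariant bijection between the fibers on the two branches, inducing the given matching of orbits. Such choices exist and are finite in number. So the morphism is surjective and quasi-finite, hence finite.
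\end{proof}

In particular, the closure of $\st H^d$ in $\st B^{d,+}_1$ is proper over $\st V_1$ and restricts to $\st H^d$ itself over $\st M_\Q$.

\section{Projectivity}\label{sec:projective}

A stack with finite inertia has a coarse space \cite{KeM}, and a stack of finite type with finite diagonal admits a finite surjection from a scheme \cite[Theorem~2.7]{EHKV}.

\begin{theorem}\label{thm:projective}
Let $\orb M$ be an algebraic stack of finite type, with finite diagonal, over a Noetherian ring. Let $\orb M\to\st V_n$ be a morphism; if $n=1$, assume that the family of curves carries a relatively ample line bundle $L$. Then the coarse space of $\orb M\times_{\st V_n}\st B$ is proper over that of $\orb M$ and has a relatively ample line bundle.
\end{theorem}

This applies, for instance, to Hassett's spaces \cite{Has} over $\Z$, with $\Sigma$ the sum of the marked points. It also applies to moduli of stable pairs \cite{K2} whose universal boundary is flat. The proof uses the following lemma twice.

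\begin{lemma}\label{lem:ample}
Let $V$ be a vector bundle on a proper algebraic space $X$ over $k$. Suppose that there are sections of positive symmetric powers of $V^\vee$ whose only common zero in each fiber of $V$ is the origin. Then $\det V^\vee$ is semiample. If $V$ has degree zero on a smooth complete curve $B\to X$, then it becomes trivial on a finite cover of $B$.
\end{lemma}
\begin{proof}
Let $\rho$ be the rank of $V$. Finitely many of the forms suffice, and after taking powers they have the same degree $e$. At a given point of $X$, some $\rho$ linear combinations of them have no nontrivial common zero. Their resultant is a section of $(\det V^\vee)^{\otimes e^\rho}$ that does not vanish at that point. This proves semiampleness.

If $\deg V_B=0$, then one such resultant vanishes nowhere on $B$. The corresponding forms define a finite flat map from the total space of $V_B$ to $\A^\rho\times B$. Taking preimages of the curves $\{z\}\times B$, we find a complete curve dominating $B$ through every point of the total space. Choose such curves through the vectors of a basis of one fiber. On a finite cover of $B$ they give $\rho$ sections that are independent at one point. Since the degree is zero, they are independent everywhere.
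\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Choose $m$ so that $A\otimes L^m$ and $J\otimes L^{2dm}$ are globally generated, with no higher cohomology, on all fibers. Their direct images are vector bundles $V$ on $\st N$ and $W$ on $\st B$, where both stacks are now taken over $\orb M$.

\smallskip\noindent\emph{Step 1: $\det V^\vee$ is ample on any scheme finite over a geometric fiber of $\st N\to\orb M$.}
Here $P$ is fixed. The coefficients of the characteristic polynomial are forms on $V$ with values in the fixed spaces $H^0(P,L^{mj})$. If they all vanish on $v$, then $v$ is nilpotent, and so zero. Thus Lemma~\ref{lem:ample} applies. It remains to show that a complete connected curve $B$ on which $V$ is trivial carries only finitely many covers.

A basis of $V$ embeds $C_B$ in the total space of $(L^m)^{\oplus\rho}$ over $P\times B$. The characteristic polynomials of the basis vectors are constant along $B$, as $B$ is complete. They cut out a fixed scheme, finite over $P$. Every fiber of $C_B$ is a reduced union of irreducible components of this scheme, so there are finitely many.

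\smallskip\noindent\emph{Step 2: $\det W^\vee$ is ample on each geometric fiber $X$ of $\st B\to\st N$.}
Here the cover is fixed. Choose a frame $a\colon(L^{-m})^{\oplus d}\to A$ and a finite map $\pi\colon P\to\P^n$. Regard $w_0=\Delta^\circ(a)$ as a section of $J\otimes L^{2dm}$. By \eqref{eq:branch}, we have $\Div\pi_*\cok w_0=D\times X$ for a fixed divisor $D\subset\P^n$.

For $w\in W$, the ratio $w/w_0$ is a rational function on $P$. Away from codimension two in the fibers, the direct images of $O_P$ and $J\otimes L^{2dm}$ are locally free, and there
\[\Nm_\pi(z-w/w_0)=\det\pi_*(zw_0-w)\big/\det\pi_*(w_0).\]
So the coefficients of this polynomial in $z$ are forms on $W$ with values in $H^0(\P^n,O(D))$. Those of positive degree vanish together only if $w/w_0$ is nilpotent, that is, if $w=0$. Again Lemma~\ref{lem:ample} applies.

Suppose that $W$ has a basis $w_1,w_2,\dots$ on a complete connected curve. The characteristic polynomials of the $w_i/w_0$ are constant along the curve. So each $w_i/w_0$ takes finitely many values in the ring of rational functions on $P$, which is a finite product of fields. These values generate $J\otimes L^{2dm}$ as a fractional ideal containing $1$, and so determine $(J,\Delta^\circ)$. Hence the curve maps to a point of $X$.

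\smallskip\noindent\emph{Step 3: Descent.}
Take finite surjections from schemes $S\to\orb M$ and $N\to\st N_S$. By the two steps, $\det W^\vee\otimes(\det V^\vee)^{\otimes j}$ is $S$-ample on $\st B\times_{\st N}N$ for $j\gg0$. A power of this line bundle descends to the coarse space of $\st B$. Indeed, \'etale locally on the coarse space, the stack has a finite flat cover by a scheme on which the bundle is trivial, and we may take norms. Finally, ampleness can be checked after a finite surjection.
\end{proof}

\subsection{Examples}
The next two examples prove parts (2) and (3) of Theorem~\ref{thm:B}.

\begin{example}[The Deligne--Mumford range is optimal]\label{ex:dm}
Let $p\le d$. Suppose that $\st X\to\st M_{\Z_{(p)}}$ is proper, of Deligne--Mumford type, and restricts to $\st H^d$ over $\Q$. Let $\xi$ be the cover of $\P^1_\Q$ consisting of $z\mapsto z^p$ and $d-p$ trivial sheets. (For a connected example, glue the sheets transversally over $0$.) Its branch divisor is supported on $\{0,\infty\}$, so it extends to a $\mathbf G_m$-invariant divisor over $\Z_{(p)}$. By properness, $\xi$ extends to an object of $\st X$ above this pair, over a DVR $R$ of residue characteristic $p$.

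Let $\lambda$ be the coordinate on $G=\mathbf G_{m,R}$. Let $I\to G$ be the scheme of automorphisms of $\xi$ that lie over multiplication by $\lambda$ on $\P^1$. It is a pullback of the diagonal of $\st X\to\st M_{\Z_{(p)}}$, so it is finite and unramified. Its generic fiber is a union of copies of the cover $\zeta^p=\lambda$. The closure of one copy is integral, unramified and dominant over the normal scheme $G$, and hence \'etale (SGA~1, I.9.5). It is therefore normal, and equals $\spec R[\zeta^{\pm1}]$. But $\zeta\mapsto\zeta^p$ is not \'etale in characteristic $p$. So $\st X$ does not exist.
\end{example}

\begin{example}[Covers of surfaces]\label{ex:surface}
Let $P=\P^2_k$, let $\Lambda$ be a line with ideal $I$, and let $\tw A=O_P^{\oplus3}$ be the split algebra. Every $O_P$-module between $O_P+I^2\tw A$ and $O_P+I\tw A$ is a subalgebra. The quotient of these two modules is $O_\Lambda(-1)^{\oplus2}$. So each subsheaf $O_\Lambda(-1-j)\subset O_\Lambda(-1)^{\oplus2}$ defines a triple cover $\spec_P A$.

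If the subsheaf is a subbundle, then $A$ is an elementary modification of a vector bundle. The cover is then flat, with branch divisor $6\Lambda$. Subbundles exist for all $j\geq0$ and give different Hilbert polynomials. Hence the fiber of $\st B^3_2$ over $(\P^2,6\Lambda)$ is not of finite type.

Now take $j=1$ and the inclusion $(x,ty)$, where $x,y$ are coordinates on $\Lambda$. The cokernel is flat over $k[t]$, so we get a family of covers, which are flat for $t\ne0$. At $t=0$, the sheaf $\tw A/A$ has a nonzero subsheaf supported at a point, so $A$ is not reflexive. Limits are unique by Lemma~\ref{lem:hom}, so this family has no limit that is a flat cover. Products with $\P^{n-2}$ give both phenomena in all dimensions $n\geq2$.
\end{example}

\section{Compactifications by Separable Covers}\label{sec:separable}

Fix $r,b\geq1$ and $h\geq0$, with $b>2r$ if $h=0$. In this section $n=1$, and we work over $\Z[1/(r+1)!]$.

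\begin{definition}\label{def:stable}
A geometric point $(P,\Sigma,\phi)$ of $\st B^d_1$ is \emph{$r$-stable} if
\begin{enumerate}
\item $P$ is connected of arithmetic genus $h$, and $\Sigma\subset P^\sm$ has degree $b$, has multiplicities at most $r$, and meets every irreducible component;
\item $\phi$ is separable;
\item $P$ has no light line.
\end{enumerate}
Here a \emph{light line} is a connected component $Z\cong\A^1$ of $P^\sm$ with $\deg\Sigma|_Z\le r$, over which every irreducible component of $C$ has degree at most $r+1$.
\end{definition}

\begin{theorem}\label{thm:separable}
The $r$-stable covers form an open substack of $\st B_1^d$ that is proper over $\Z[1/(r+1)!]$.
\end{theorem}

Suppose that (1) and (2) hold. By Proposition~\ref{prop:flat}, we have $\br\phi=\Sigma$ on $P^\sm$, and this gives two bounds. First, \emph{local degrees over $P^\sm$ are at most $r+1$}. Indeed, the trace form of a local $k$-algebra has rank at most one, so a point of local degree $e$ contributes at least $e-1$ to $\br\phi$.

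Second, \emph{over a light line, even the connected components of the cover have degree at most $r+1$}. Suppose that one has $j$ irreducible components, of degrees $e_i$. Their normalizations are tame, so each has at least $e_i-1$ branch points on $\A^1$, by Riemann--Hurwitz. Joining them adds at least $2(j-1)$ to the branch divisor. Thus $r\geq\sum e_i-1$.

\subsection{Models and tails}
Let $R$ be a complete DVR with algebraically closed residue field and fraction field $K$. We replace it by finite extensions freely, and write a subscript $0$ for special fibers. Let $(P_K,\Sigma_K,\phi_K)$ satisfy (1) and (2). We may assume that the normalizations $\tw P_K$ and $\tw C_K$ are smooth. Call a point of $\tw P_K$ \emph{special} if it lies over a singular point of $P_K$. \emph{Mark} the special points, the points of $\Sigma_K$, and all points of $\tw C_K$ above these. We may assume that they are rational.

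There is a finite map $Y\to X$ of semistable models of $\tw C_K\to\tw P_K$ in which the marked points extend to disjoint sections of the smooth loci. Moreover, $X$ can be taken to dominate finitely many given models. To see this, take over each component of $\tw P_K$ a Galois cover that dominates the components of $\tw C_K$ above it. By \cite[\S2]{L2}, it has an equivariant semistable marked model dominating the given ones. Its quotients by subgroups are semistable, and smooth points map to smooth points \cite[Proposition~10.3.48]{L1}. These quotients give $X$ and $Y$.

By going-down, every point of $Y_0$ above a node is a node, with one branch over each branch. Likewise, every point above a marked section lies on a marked section.

A \emph{tail} of $X_0$ is either a smooth point, or a tree of smooth rational curves that meets the rest of $X_0$ in exactly one point, its \emph{root}. A tail can be contracted to a smooth point. Call a tail $\Gamma$ \emph{light} if it meets no special section, it meets $\Sigma$ in degree at most $r$, and each connected component of its preimage in $Y_0$ has degree at most $r+1$. If $\Gamma$ is a point, degree means local degree.

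Now let $(P,\Sigma,\phi)$ be an extension over $R$ that satisfies (1), and suppose that $X$ dominates the normalization $\tw P$. For $q\in\Sigma_0$, the fiber $\Gamma_q$ of $X\to P$ over $q$ is a tail, because $P$ is smooth at $q$.

\begin{lemma}\label{lem:sep}
The cover $\phi_0$ is separable if and only if every $\Gamma_q$ is light.
\end{lemma}
\begin{proof}
By (1), the tail $\Gamma_q$ meets no special section and meets $\Sigma$ in degree at most $r$. The connected components of its preimage correspond to the points of the normalization $\tw C$ above $q$, and their degrees are the local degrees. If $\phi_0$ is separable, these are at most $r+1$, since this is so for $C$.

Conversely, $\tw C\to C$ is an isomorphism at the generic points of $C_0$, as $C_0$ is reduced. An inseparable component would have local degree at least $p>r+1$ everywhere, where $p$ is the residue characteristic. But every component passes over some $q$.
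\end{proof}

\begin{lemma}\label{lem:contract}
If the special fiber is $r$-stable, then every light tail maps to a point of $P$, and $P_K$ has no light line.
\end{lemma}
\begin{proof}
The surface $P$ is Cohen--Macaulay, so the conductor $\mathscr Hom(O_{\tw P},O_P)$ is $S_2$. Its zero locus in $\tw P$ therefore has pure codimension one, and it has no vertical component. Hence $\tw P\to P$ is an open immersion away from the closures of the special points.

Let $\Gamma$ be a light tail that is not contracted in $P$. Among its uncontracted components, choose one, $Z$, farthest from the root. Let $\infty\in Z$ be the point in the direction of the root. The trees attached to $Z\setminus\infty$ are contracted to smooth points of $\tw P$, and no special section meets them or $Z\setminus\infty$. So $Z\setminus\infty\cong\A^1$ is open in $P_0^\sm$. It has at most $r$ branch points, and the irreducible components above it have degree at most $r+1$. Either it is a light line, or $P_0=\P^1$ and $b\le2r$. Both are excluded.

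Suppose that $P_K$ has a light line. The corresponding connected component of $X_0$ is a tree of rational curves with exactly one special section, and it is not contracted in $P$. Take the point on this section as its root. The same argument gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separable}}\leavevmode

\smallskip\noindent\emph{Step 1: Openness and boundedness.}
Conditions (1) and (2) are open. Condition (3) is constructible, since it depends only on discrete invariants of the normalizations and their marked points. It is stable under generization by Lemma~\ref{lem:contract}, and so it is open. The curves $P$ in (1) have genus $h$ and at most $b$ components, so they form a stack of finite type \cite[Appendix~B]{Sm}. By Theorem~\ref{thm:main}, so do the $r$-stable covers. We may now use the valuative criterion.

\smallskip\noindent\emph{Step 2: Uniqueness of limits.}
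Let $P$ and $P'$ be the bases of two $r$-stable extensions, and choose $X$ dominating both. By Lemmas~\ref{lem:sep} and~\ref{lem:contract}, for either model the tails $\Gamma_q$ are exactly the maximal light tails that meet $\Sigma$. By (1), a component of $X_0$ is uncontracted precisely when it meets one of these tails without lying in it. Hence $\tw P=\tw P'$.

Near $\Sigma$ we have $P=\tw P$. The complement $P\setminus\Sigma$ is affine, since $\Sigma$ is ample. By Lemma~\ref{lem:hom}, its coordinate ring is
\begin{equation}\label{eq:crimp}
O=\tw O\cap H^0(P_K\setminus\Sigma,O_{P_K}),\qquad\text{where }\tw O=H^0(\tw P\setminus\Sigma,O_{\tw P}).
\end{equation}
So $P=P'$. The covers agree because $\br$ is separated.

\smallskip\noindent\emph{Step 3: Construction of a limit.}
Let the generic fiber be $r$-stable, and choose $Y\to X$. Each point of $\Sigma\cap X_0$ is a light tail, since the local degrees above it are ramification indices of $\tw C_K\to\tw P_K$.

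Two light tails that meet are nested. Otherwise each would contain the component to which the other is attached. Their union would then be a connected component of $X_0$, of genus zero and without special sections. This would give $P_K=\P^1$ and $b\le2r$. So the maximal light tails that meet $\Sigma$ are disjoint.

Contract these tails to smooth points. Then contract all components that do not meet $\Sigma$ \cite[Theorem~6.7/1]{BLR}. We get a normal model $\tw P$ with reduced special fiber. On it, $\Sigma$ is ample, lies in the smooth locus, has multiplicities at most $r$, and avoids the special sections.

Define $O$ by \eqref{eq:crimp}. It contains the ideal in $\tw O$ of the closure of the conductor subscheme of $\tw P_K\to P_K$, and this closure is finite over $R$. So $\tw O/O$ is a finite $R$-module, and it is torsion-free by definition. Hence $O$ is finitely generated, by the Artin--Tate lemma, and its special fiber is a subring of that of $\tw O$. Gluing $\spec O$ to a neighborhood of $\Sigma$ in $\tw P$ gives a flat model $P$ of $P_K$, with reduced special fiber and normalization $\tw P$. It is proper because $\tw P$ is, and it satisfies (1). By Theorem~\ref{thm:main}, the cover extends over $(P,\Sigma)$. By Lemma~\ref{lem:sep}, the extension satisfies (2).

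\smallskip\noindent\emph{Step 4: Stability of the limit.}
Suppose that $Z\subset P_0$ is a light line. Its preimage $\Gamma^\circ\subset X_0$ is an affine line with trees of rational curves attached. The closure $\Gamma$ of $\Gamma^\circ$ has one more point, $\infty$. The set $\Gamma^\circ$ meets no special section, and it meets $\Sigma$ in degree between $1$ and $r$. By the second bound above, the connected components of its preimage in $Y_0$ have degree at most $r+1$.

Suppose that $\infty$ is a node. Then $\Gamma$ is a tail. Each point of $Y_0$ above $\infty$ has only one branch over $\Gamma$, so adding these points joins no components. Thus $\Gamma$ is light and meets $\Sigma$. It was therefore contracted in Step~3, a contradiction.

Suppose that $\infty$ is a smooth point. Then $\Gamma$ is a connected component of $X_0$, of genus zero. If no special section passes through $\infty$, then $P_K=\P^1$ and $b\le2r$, which is excluded. If one does, then $Y_0$ is smooth above $\infty$, so the connected components of $Y_0$ over $\Gamma$ have degree at most $r+1$. The same then holds for the components of $\tw C_K$ that specialize to them. So $P_K$ has a light line, again a contradiction.

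Hence the limit is $r$-stable, and the proof is complete.\qed

\end{document}
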